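# Localized Shock Waves and Boost-Covariant Two-Point Functions for Matrix Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point functions of Matrix theory obtained from the D0-brane background scale with anomalous powers of $N^{1/5}$ under the large $N$ boost. We recompute them on the shock wave of a graviton localized on the light-like circle. A single linear equation governs all bosonic supergravity operators. It gives back the known power laws, with a new $1/N^2$ correction, up to times of order $N^{5/9}$ in 't Hooft units. For times proportional to $N$ it gives different power laws, in closed form and without the anomalous fractions $1/5$. The three lowest multiplets are boost covariant. The higher ones are dominated by wee partons, and become covariant when a fixed transverse cutoff is imposed.

&nbsp;

In Matrix theory [1], a boost along the eleventh direction increases the rank $N$. Correlation functions should therefore become boost covariant when $N$ and the time separation grow together. Yoneya [2] tested this using the two-point functions that he had computed with Sekino [3] on the D0-brane background. He found the expected weights shifted by anomalous fractions $1/5$, and left their origin open. We show that they come from smearing the graviton over the light-like circle, and we compute the correlators that hold when it is not smeared.

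There are three parts. The first recalls the known correlators and the later work on them. The second introduces the localized background and reduces all bosonic two-point functions to one equation. The third solves this equation in its two limits, checks the answer against a quantum calculation, and discusses the large $N$ scaling. As in [2], we assume the gauge/gravity correspondence and use classical supergravity. The results are derived within that framework, not from the matrix Hamiltonian.

## 1. Matrix-theory correlators and the smeared background

At finite $N$, Matrix theory describes M-theory on a light-like circle $x^-\sim x^-+2\pi R$ [4]. Its ground state is one graviton with longitudinal momentum $P=N/R$. We use

$$R=g_s\ell_s,\qquad \ell_P=g_s^{1/3}\ell_s,\qquad 2\kappa^2=(2\pi)^8\ell_P^9,\qquad q=\frac{60\pi^3N\ell_P^9}{R^2}.$$

The operators that couple to supergravity are the multipole moments of the matrix currents $T^{\mu\nu}$ and $J^{\mu\nu\rho}$ [5]. An example is $T^{++}_\ell=R^{-1}\,{\rm STr}\,Y_\ell(X)$, where $Y_\ell$ is a harmonic polynomial of degree $\ell$. An operator with $n_\pm$ upper indices $\pm$ is labelled by its order $\ell$ and by $n=1-n_++n_-$. For its connected Euclidean two-point function we write

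$$G(\tau)=\int_0^\infty d\omega\,\rho(\omega)\,e^{-\omega|\tau|},\qquad \chi(\Omega)=\int d\tau\,e^{i\Omega\tau}G(\tau).$$

We take $\Omega>0$, so that $\pi\rho(\omega)={\rm Im}\,\chi(-i\omega+0)$.

The result of [2, 3] is

$$G(\tau)\propto \frac{R}{\kappa^2}\;q^{(2\ell+2n+5)/5}\;|\tau|^{-(4\ell+14n+5)/5}.\tag{1.1}$$

The BFSS limit is $N\to\infty$ with $R$, $\ell_P$ and $\tau/N$ fixed. If $G\propto N^{2d}$ in this limit, boost covariance requires $d=-n$. Equation (1.1) gives instead

$$d=-n-\frac{n+\ell}{5}.\tag{1.2}$$

In [2] each matrix $X$ is divided by $q^{1/7}$, which adds $-\ell/7$ to every value of $d$. We do not make this rescaling.

The power law (1.1) has since been rederived by holographic renormalization and from scaling similarity [6], and extended to higher-point functions [7]. These calculations all use the D0-brane background in the 't Hooft regime. Monte Carlo data for $N=2,3$ led the authors of [8] to suggest that (1.1) persists into the M-theory regime. At the other extreme, the low-frequency response for $N=2$ has recently been derived from the tail of the bound state [9].

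The D0-brane background is an Aichelburg–Sexl wave averaged over $x^-$ [10]. It has long been known that this average fails at transverse distances below $N^{1/9}\ell_P$, and that the ground state should be treated there as a point source [11]. To our knowledge, the correlators on the localized background have not been computed before.

## 2. The localized background and an exact response formula

Consider the metric

$$ds^2=-2dx^+dx^-+H\,(dx^-)^2+dx_i^2,\qquad H=\frac{q}{r^7}\,w(x^-),\tag{2.1}$$

where $x^+$ is the time of the matrix model. Away from $r=0$ it solves the Einstein equations for any function $w$. The D0-brane background has $w=1$. A single graviton has

$$w=2\pi R\sum_{j\in\mathbb Z}\delta(x^--x_0^--2\pi Rj).\tag{2.2}$$

A momentum eigenstate is a uniform superposition over $x_0^-$. The sources of our operators do not depend on $x^-$, so the response is the same for every $x_0^-$, and we set $x_0^-=0$. Choosing $w=1$ amounts to averaging over $x_0^-$ before solving the wave equation, which is correct only to first order in $H$. Section 3 contains an independent check of (2.2).

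It is convenient to define

$$b=\pi Rq=60\pi^4\ell_P^9P,\qquad \sigma=\frac{\pi R}{\Omega},\qquad U=\frac{q\Omega^2}{r^7},$$

$$\gamma=\frac{b\Omega}{\sigma^{7/2}}=60\sqrt\pi\,N\Big(\frac{\Omega}{E_P}\Big)^{9/2},\qquad E_P=\frac{R}{\ell_P^2}.\tag{2.3}$$

Three conditions delimit the regimes of interest.

- **Small curvature in string units:** $\Omega\ll N^{1/3}E_P$, which is the 't Hooft scale.
- **Validity of smearing:** $\gamma\gg1$, or $\Omega\gg N^{-2/9}E_P$. This is $\tau\ll N^{5/9}$ in 't Hooft units.
- **Validity of classical gravity:** the radius $r_*=(b\Omega)^{1/7}$, at which one shock changes the wave by order one, must exceed $\ell_P$. This requires $\Omega\gg E_P/N$. Recoil is then small too, since the wave takes a fraction of order $(\ell_P/r_*)^9$ of $P$.

In the BFSS limit $N\Omega/E_P$ is fixed, so $\gamma\propto N^{-7/2}$. The second condition is then violated. The third holds as long as the fixed value of $N\Omega/E_P$ is large.

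**Reduction to a scalar equation.** The vector $\partial_+$ is covariantly constant. At nonzero frequency we can therefore impose the light-cone gauge $h_{+\mu}=C_{+\mu\nu}=0$, together with transversality and tracelessness.

The only Christoffel symbols of (2.1) are $\Gamma^i_{--}$, $\Gamma^+_{-i}$ and $\Gamma^+_{--}$, and the only curvature component is $R_{-i-j}$. In the linearized equations for $h_{ij}$ and $C_{ijk}$, these appear only multiplied by field components with a lower index $+$, which vanish. Hence the $44+84$ fields $\phi^A=(h_{ij},\,C_{ijk}/\sqrt3)$ obey

$$\big(-2\partial_+\partial_--H\partial_+^2+\nabla^2\big)\phi^A=0,\tag{2.4}$$

with action $-(8\kappa^2)^{-1}\int(\partial\phi^A)^2$. The other components are fixed by transversality, for example $\partial_+h_{-i}=\partial_jh_{ij}$. Their equations follow from the Bianchi identities.

A source $J(x^+)$ for the operator $(\ell,n)$ is a flat-space solution that is independent of $x^-$. In light-cone gauge it reads

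$$\phi^A=\big(\partial_+^{\,n-1}J\big)\,e^A(x),\qquad L\equiv\deg e^A=\ell+n-1,\tag{2.5}$$

where the $e^A$ are homogeneous harmonic polynomials. Indeed, removing a lower index $+$ by a gauge transformation costs one factor $\partial_i/\partial_+$, and transversality supplies the same factor for each lower index $-$. For example, $J\,T^{++}_\ell$ is generated by $h_{++}=2JY_\ell$. This is gauge equivalent to $h_{ij}=2(\partial_+^{-2}J)\,\partial_i\partial_jY_\ell$.

The operators with a given $L$ form the bosonic part of the multiplet of $T^{++}_{L+2}$. We set

$$\mathcal N=\int_{S^8}e^Ae^A,\qquad D=2L+9 .$$

Take $J\propto e^{\Omega x^+}$ and multiply (2.5) by a profile $F(x^-,r)$ that tends to 1 at large $r$. Acting on $F$, the Laplacian becomes the radial Laplacian of $\mathbb R^D$, which we denote by $-p^2$. Equation (2.4) becomes

$$2\Omega\,\partial_-F=-p^2F-\Omega^2HF .$$

A shock multiplies $F$ by $e^{-\sigma U}$, and the propagation between two shocks is the heat operator $e^{-\sigma p^2}$. Let $u$ be the value of $F$ just before a shock. Periodicity gives

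$$u=e^{-\sigma p^2}\big(e^{-\sigma U}u\big).\tag{2.6}$$

This equation has exactly one bounded solution tending to 1, namely

$$u(x)=\mathbb E\,\exp\Big(-\sigma\sum_{j\ge1}U(x+B_{j\sigma})\Big),\tag{2.7}$$

where $B$ is Brownian motion in $\mathbb R^D$ with generator $-p^2$. The Markov property shows that (2.7) solves (2.6). It tends to 1 because the mean of the exponent tends to zero. The difference $v$ of two solutions obeys $|v|\le e^{-j\sigma p^2}|v|$ for every $j$, and so vanishes.

Define

$$\psi=\frac{1-e^{-\sigma U}}{\sigma}\,u,\qquad \mathcal G=\sigma\sum_{j\ge1}e^{-j\sigma p^2}=\frac{\sigma}{e^{\sigma p^2}-1}.$$

Then $0\le\psi\le U$, and iterating (2.6) gives $u=1-\mathcal G\psi$. Eliminating $u$, we obtain

$$\frac\sigma2\Big[\coth\frac{\sigma U}{2}+\coth\frac{\sigma p^2}{2}\Big]\psi=1.\tag{2.8}$$

The representation (2.7) is a discrete form of Kac's treatment of scattering lengths. The step to (2.8) resembles the Fishman–Grempel–Prange mapping for kicked systems [12].

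Let $\bar F$ be the average of $F$ over $x^-$. Integrating the heat equation over one period gives $-p^2\bar F=\psi$. In the usual prescription [13], the two-point function is the finite part (Pf) of the radial flux $r^{D-1}\partial_r\bar F$ at the boundary. Including the factors from the action and from (2.5), we have

$$\chi(\Omega)=-(-\Omega^2)^{n-1}\,\frac{\pi R\,\mathcal N}{2\kappa^2}\,C,\qquad C={\rm Pf}\!\int_0^\infty dr\,r^{D-1}\psi .\tag{2.9}$$

Equations (2.8) and (2.9) hold for every bosonic operator and every value of $\gamma$.

**Existence of the finite part.** Write

$$\mathcal G=\frac1{p^2}-\frac\sigma2+m(p^2),\qquad m(z)=\frac\sigma2\coth\frac{\sigma z}{2}-\frac1z=\sum_{k\ne0}\frac1{z+2\pi ik/\sigma}.\tag{2.10}$$

The terms of the sum, taken in pairs $\pm k$, are the nonzero Kaluza–Klein modes. Their kernels decay exponentially at the rate $(\pi|k|/\sigma)^{1/2}$. The kernel of $\mathcal G$ itself is bounded. Thus $m(p^2)$ is a convolution with a finite radial measure of range $\sqrt\sigma$ and total mass $m(0)=0$.

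*Lemma.* Let $7\le A<D$. Let $g$ be radial, integrable for $r<1$, and equal to $\sum_{7\le k<A}g_kr^{-k}+O(r^{-A})$ for $r\ge1$. Then for $r\geq 2$, up to an error $O(r^{2-A})$, one obtains $\mathcal Gg$ by applying the Laurent series of $\mathcal G$ in $p^2$ term by term. The error is linear in the bounds on $g$ and uniform for $\sigma\le1$.

*Proof.* For $2<k<D$ one has exactly $p^{-2}r^{-k}=r^{2-k}/[(k-2)(D-k)]$. The same formula with $k=A$ bounds the Newton potential of the remainder. The region $r<1$ contributes $O(r^{2-D})$. For the short-range part of (2.10), apply Taylor's theorem under the convolution. ∎

Now write (2.8) as

$$\psi=\frac2\sigma\tanh\frac{\sigma U}{2}\,\big[1-p^{-2}\psi-m(p^2)\psi\big].$$

Start from $\psi\le U$. By the lemma, each iteration improves the error by a factor $r^{-5}$. Since $\tanh$ and $m$ are odd functions, we arrive at

$$\psi=\sum_{\substack{j\ge1,\ k\ge0\\ 2+5j+4k\le D}}c_{jk}\,\frac{(q\Omega^2)^j\sigma^{2k}}{r^{2+5j+4k}}+O(r^{-D-1}).\tag{2.11}$$

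The numbers $c_{jk}$ depend only on $D$, and $c_{1k}=0$ for $k>0$. The error is uniform for $\sigma\le1$ at fixed $q\Omega^2$.

The finite part in (2.9) therefore exists. The discarded terms are proportional to $\Omega^{2j-2k}$. They are contact terms or polynomials in $|\tau|$, and do not affect $\rho(\omega)$ at $\omega>0$. If a power $r^{-D}$ occurs, which first happens at $L=4$, the scale in the logarithm is an ambiguity of the same kind.

## 3. Predictions for two-point functions and their large $N$ scaling

We now take the two limits of (2.8). Set

$$\nu=\frac{2L+7}{5},\qquad a=\frac{2L+9}{7}.$$

**The smeared regime.** As $\gamma\to\infty$, $C$ approaches

$$C_0=5\,\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\Big(\frac{q\Omega^2}{25}\Big)^{\nu},\tag{3.1}$$

with the usual logarithm when $\nu$ is an integer. Inserted in (2.9), this gives (1.1) for all the operators. For $L\le3$ the first correction is

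$$\frac{C}{C_0}=1-\frac{49\cdot5^{18/5}\sin\pi\nu}{12\pi}\;\frac{\Gamma(\frac{14}5)^2\,\Gamma(\frac{14}5+\nu)\,\Gamma(\frac{14}5-\nu)}{\Gamma(\frac{28}5)}\;\gamma^{-4/5}+o(\gamma^{-4/5}).\tag{3.2}$$

In 't Hooft units $\gamma^{-4/5}\propto N^{-2}\Omega^{-18/5}$. By power counting, this grows faster in the infrared than the correction $N^{-2}\Omega^{-12/5}$ from the eleven-dimensional quartic curvature term, which we have not included.

To derive (3.1), choose units with $q\Omega^2=1$, so that $\sigma=\gamma^{-2/5}\to0$. The exponent in (2.7) is a Riemann sum along a continuous path that avoids the origin. Its part beyond time $T$ has mean $O(T^{-5/2})$. Hence $u$ converges pointwise to the bounded solution of $(p^2+U)u_0=0$,

$$u_0=\frac{2}{\Gamma(\nu)}\Big(\frac z2\Big)^\nu K_\nu(z),\qquad z=\frac25\,r^{-5/2}.$$

The bound $\psi\le U$ and the uniform error in (2.11) allow dominated convergence in (2.9). The limit is ${\rm Pf}\,r^{D-1}u_0'$. The term $\frac{\Gamma(-\nu)}{\Gamma(\nu)}(z/2)^{2\nu}$ of $u_0$ then gives (3.1).

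For (3.2), let $\langle f,g\rangle=\int dr\,r^{D-1}fg$, and put

$$\psi_0=Uu_0,\qquad M_0=U^{-1}+p^{-2},\qquad M_1=m(U)+m(p^2).$$

Then $M_0\psi_0=1$, while (2.8) reads $(M_0+M_1)\psi=1$. For $D\le15$, equation (2.11) shows that $\delta=\psi-\psi_0$ is integrable. Therefore

$$C-C_0=\langle M_0\psi_0,\delta\rangle=\langle\psi_0,M_0\delta\rangle=-\langle\psi_0,M_1\psi\rangle=-\langle M_1\psi_0,\psi\rangle .$$

In the last step we split $\psi=\psi_0+\delta$, so that the only transposition involves the integrable function $\delta$.

The function $\psi_0$ is smooth, and $m(z)=\sigma^2z/12+\cdots$. So $\sigma^{-2}M_1\psi_0$ converges to $(U+p^2)\psi_0/12$, and it is bounded by a constant times $(1+r)^{-9}$. Dominated convergence and an integration by parts give

$$\lim_{\sigma\to0}\frac{C-C_0}{\sigma^2}=-\frac1{12}\big\langle\psi_0,(U+p^2)\psi_0\big\rangle=-\frac1{12}\int_0^\infty dr\,r^{D-1}(U')^2u_0^2 .$$

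This has the form of the familiar Trotter correction [14]. Equation (3.2) follows from

$$\int_0^\infty dz\,z^{y-1}K_\nu(z)^2=2^{y-3}\,\frac{\Gamma(\frac y2)^2\,\Gamma(\frac y2+\nu)\,\Gamma(\frac y2-\nu)}{\Gamma(y)}\qquad\text{at } y=\frac{28}{5}.$$

**The localized regime.** Our main result is that, as $\gamma\to0$,

$$C=-\sigma^{D/2-1}\Big[\frac{\Gamma(-a)}{7}\,\gamma^{a}+c_L\,\gamma^2+O(\gamma^\theta)\Big],\tag{3.3}$$

$$c_L=2^{2L-6}\,\frac{(L!)^2}{\Gamma(\frac72)^2}\;\Gamma\big(\tfrac52-L\big)\,\zeta\big(\tfrac52-L\big).\tag{3.4}$$

Here $\theta$ is any number with $2<\theta<\min(3,1+a)$. For $a\ge3$ the first term is absorbed in the error.

To prove this, choose units with $\sigma=1$, so that $U=\gamma r^{-7}$. With $W=1-e^{-U}$, the equation for $\psi$ is

$$\psi=W-W\mathcal G\psi .$$

Consider radial functions of the form $f=\sum_{k=7}^{D}f_kr^{-k}+\tilde f$ for $r\ge1$, with the norm

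$$\|f\|=\int_0^1dr\,r^{D-1}|f|+\sum_k|f_k|+\sup_{r\ge1}\,r^{D+1}|\tilde f| .$$

The finite-part integral is a bounded functional in this norm. The function $\mathcal Gg$ is bounded by a multiple of $\|g\|$, and the lemma gives its expansion up to $O(r^{3-D})$. It follows that

$$\|f\,\mathcal Gg\|\le c\,\|f\|\,\|g\| .$$

Clearly $\|U\|=O(\gamma)$. Also $0\le U-W\le U^{\theta-1}$, and $U^{\theta-1}$ is locally integrable because $\theta-1<a$. Hence $\|U-W\|=O(\gamma^{\theta-1})$. By (2.11), $\|\psi\|$ is finite, so the equation implies $\|\psi\|=O(\gamma)$. Iterating it once, we find

$$\|\psi-W+U\mathcal GU\|=O(\gamma^\theta).\tag{3.5}$$

Two integrals remain. The substitution $y=\gamma/r^7$ gives

$${\rm Pf}\int_0^\infty dr\,r^{D-1}W=-\frac{\Gamma(-a)}7\,\gamma^a .$$

For integer $a$ this is replaced by a term $O(\gamma^a\log\gamma)$.

For the second integral, use the Fourier transform $\pi^{D/2}2^{D-y}\,\Gamma(\frac{D-y}2)\,p^{y-D}/\Gamma(\frac y2)$ of $r^{-y}$. For $D-5<y<D$, Parseval's identity gives

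$$\int_0^\infty dr\,r^{D-1-y}\,\mathcal G\,r^{-7}=2^{D-8-y}\,\frac{\Gamma(\frac{D-y}2)\,\Gamma(\frac{D-7}2)}{\Gamma(\frac y2)\,\Gamma(\frac72)}\;\Gamma\Big(\frac{y+7-D}2\Big)\,\zeta\Big(\frac{y+7-D}2\Big).$$

The finite part at $y=7$ is the analytic continuation of this expression. No logarithm arises, because $r^{-7}\mathcal Gr^{-7}$ expands in even powers and $D$ is odd. Setting $y=7$ gives $c_L$, which completes the proof of (3.3).

**Boost scaling.** In physical units, (2.9) and (3.3) give

$$\chi\simeq(-\Omega^2)^{n-1}\,\frac{\mathcal N\,\Omega}{2\kappa^2}\Big[\frac{\Gamma(-a)}7\,(b\Omega)^a+c_L\,(b\Omega)^2\,\sigma^{L-5/2}\Big].\tag{3.6}$$

In the BFSS limit $b\Omega$ is fixed and $\sigma\propto N$. There are three consequences.

*(i) The multiplets $L=0,1,2$ are boost covariant.* The second term of (3.6) vanishes as $N^{L-5/2}$. The first depends on $N$ and $R$ only through $P$. Its Fourier transform, up to polynomials in $|\tau|$, is

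$$\boxed{\;G(\tau)=\frac{\mathcal N}{28\kappa^2}\;\frac{\Gamma(2n+a)}{\Gamma(1+a)\,\sin(\pi a/2)}\;\frac1{|\tau|^{2n}}\Big(\frac{60\pi^4\ell_P^9\,P}{|\tau|}\Big)^{a},\qquad d=-n.\;}\tag{3.7}$$

The spectral density is positive, since $0<a<2$. The table compares the exponents $\alpha$ in $G\propto|\tau|^{-\alpha}$. When $\alpha<0$, $G$ is a constant minus a growing power.

| Operator | $n$ | $L$ | $\alpha$ from (1.1) | $\alpha$ from (3.7) |
|---|---|---|---|---|
| $T^{++}_2$ | $-1$ | 0 | $-1/5$ | $-5/7$ |
| $T^{++}_3$ | $-1$ | 1 | $3/5$ | $-3/7$ |
| $T^{++}_4$ | $-1$ | 2 | $7/5$ | $-1/7$ |
| $J^{+ij}_1$ | 0 | 0 | $9/5$ | $9/7$ |
| $T^{+i}_2$ | 0 | 1 | $13/5$ | $11/7$ |
| $T^{ij}_2$ | 1 | 2 | $27/5$ | $27/7$ |

*(ii) The multiplets $L\ge3$ grow faster than boost covariance requires.* The second term of (3.6) now dominates, and

$$d=-n+\frac{2L-5}{4}.$$

By the functional equation of the zeta function, the spectral density of this term is

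$$\rho_{\rm wee}(\omega)=\frac{\mathcal N\kappa^2P^2\,4^L(L!)^2}{4096\,\pi^{10}}\;\zeta\big(L-\tfrac32\big)\Big(\frac2R\Big)^{5/2-L}\omega^{2n+7/2-L}.\tag{3.8}$$

It is positive for $L\ge3$. We shall see that the zeta function is a sum over emitted gravitons carrying a few units of longitudinal momentum.

*(iii) With a fixed transverse cutoff, every multiplet is boost covariant.* Impose $F=1$ at $r=r_b$. Then $1-u$ is the Dirichlet heat operator of the ball applied to $1-e^{-\sigma U}u$, a function with values in $[0,1]$. Hence $0\le1-u\le c\,e^{-c'\sigma/r_b^2}$. The flux at $r_b$ gives, up to a contact term,

$$\chi=-(-\Omega^2)^{n-1}\,\frac{\mathcal N\,\Omega}{2\kappa^2}\int_0^{r_b}dr\,r^{D-1}\big(1-e^{-b\Omega/r^7}\big)\,\Big[1+O\big(e^{-c'\sigma/r_b^2}\big)\Big].\tag{3.9}$$

At fixed $r_b$ this has $d=-n$ for all $L$, with corrections exponentially small in $N$. For the cutoff $r_b=q^{1/7}$ used in [2], one has $\sigma/r_b^2\propto N^{5/7}$. So (3.9) still applies, and for $L\le2$ it returns (3.7).

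At real frequency, the integral in (3.9) is a moment of the known eikonal amplitude [15], with phase $b\omega/r^7$ and squared energy $s=2P\omega$. The Matrix-theory correlators in this regime thus measure trans-Planckian graviton scattering.

**A check from graviton dissociation.** The term (3.8) has no counterpart on the smeared background, so it tests (2.2) directly. We now obtain it from a momentum eigenstate, without using any classical background.

Let the graviton absorb one quantum of an external wave with frequency $\omega$ and complex transverse momentum $k$, $k^2=0$. It splits into two gravitons with momentum fractions $x=j/N$ and $\bar x=1-x$, and relative transverse momentum $p$. The kinematics is

$$p^2=x\bar x s,\qquad -t=xs-2k\cdot p,\qquad -u=\bar xs+2k\cdot p .$$

After the sum over final supermultiplets, the tree amplitude entering the two-particle cut is $A=\kappa^2s^3/(tu)$ [16]. We need it only for $L=0$ or for small angles, where spin plays no role.

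The canonical normalization $h_{ij}=2\kappa\,\epsilon_{ij}\varphi$ and the state normalization $2P$ give, for $n=1$,

$$\rho=\frac{1}{8\pi P\kappa^2}\cdot\frac14\int d\Phi_2\,|A|^2,\qquad d\Phi_2=\frac1{4N}\sum_{j=1}^{N-1}\frac{p^7\,d\Omega_8}{(2\pi)^9}.$$

Write $A=-\kappa^2s^2(t^{-1}+u^{-1})$ and expand to order $k^L$. The same order of the plane wave is $(ik\cdot{\bf x})^L/L!$, and such powers span the harmonic polynomials. Restoring the factor $\omega^{2n-2}$ from (2.5), we find

$$\rho=\frac{\mathcal N\kappa^2\,4^L(L!)^2\,\omega^{2n-2}\,s^{11/2-L}}{128\pi(2\pi)^9P}\;\frac1N\sum_{j=1}^{N-1}(x\bar x)^{L+7/2}\Big[\frac1{x^{L+1}}+\frac{(-1)^L}{\bar x^{L+1}}\Big]^2 .\tag{3.10}$$

Near each end the summand behaves as $x^{3/2-L}$ or $\bar x^{3/2-L}$. By the Euler–Maclaurin formula, the two ends contribute $2\zeta(L-\frac32)N^{L-5/2}$ to the average over $j$. With $N=PR$, this reproduces (3.8), including its coefficient, for every $L$.

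Equation (3.10) can in turn be compared with the matrix model. For $N=2$, in units with $R=1$ and $\kappa^2=16\pi^5$, the relative Hamiltonian at large separation is $p^2$. The tail of the ground state is $-g\,\hat p_i\hat p_j|ij\rangle$ in momentum space, with $g=16\pi^2$ [17].

The quadrupole $Q_{ij}{\rm Tr}X^iX^j$ acts on this tail as $-\frac12Q_{ij}\,\partial^2/\partial p_i\partial p_j$. It produces the tensor $g\,\mathcal RQ\mathcal R/p^2$, where $\mathcal R=1-2\hat p\hat p^{\,T}$ is a reflection. The threshold spectral density is therefore

$$\rho=\frac{g^2\,|S^8|\,Q_{ij}Q_{ij}}{2(2\pi)^9}\;\omega^{3/2},$$

which has the threshold exponent derived in [9]. For $N=2$, $L=0$, $n=-1$ and $\mathcal N=16|S^8|Q_{ij}Q_{ij}$, equation (3.10) gives the same expression with $g^2/2$ replaced by $8\kappa^2/\pi$. Both equal $128\pi^4$.

**Origin of the anomaly.** On the smeared background, a source of frequency $\Omega$ probes the radius $(q\Omega^2)^{1/5}$. Extrapolated to $\Omega\propto1/N$, this shrinks as $N^{-1/5}$, which is the behaviour found in [2]. The extrapolation fails at $\gamma\sim1$, where the radius is $N^{1/9}\ell_P$.

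At lower frequencies the radius probed is $r_*\sim(\ell_P^9P\Omega)^{1/7}$, which is boost invariant. It increases with the time resolution of the probe, in the manner of Susskind's holographic growth [18]. The size $N^{1/9}\ell_P$ is seen only at frequencies far above those of the BFSS limit. At large $N$, then, (1.1) does not extend to the M-theory regime as suggested in [8]. Our calculation does not bear on the data for $N=2,3$, where the regimes are not separated.

Two limitations should be stated. Equations (3.7) and (3.9) are the leading terms for $P\Omega\,\ell_P^2\gg1$, and we have not computed their corrections in $\ell_P/r_*$. Also, the term (3.8) comes from distances $\sqrt\sigma\propto N^{1/2}$, outside the geometric region $r<N^{1/3}\ell_P$. It relies on the free propagation of the emitted gravitons there.

Three problems remain: (1) the range $P\Omega\,\ell_P^2\sim1$, which requires the full M-theory amplitude; (2) fermionic and higher-point functions on the background (2.2); and (3) a derivation of the exponents in (3.7) from the matrix Hamiltonian.
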